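\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\gld}{gl.dim}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
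\newcommand{\W}{\mathcal W}
\newcommand{\p}{\mathbf P}

\begin{document}

\title{Silted algebras with more than two terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buan and Zhou proved that, over an algebraically closed field, the shod algebras are the endomorphism algebras of 2-term silting complexes over hereditary categories. We extend this to all artin algebras and to silting complexes with any number of terms, under a compatibility condition which is automatic for two terms. The algebras that occur are characterized by a decomposition of the module category with prescribed vanishing of $\Hom$, $\Ext^1$ and $\Ext^2$. Without compatibility, no vanishing conditions can give such a characterization. We construct algebras $B_r$, each a retract of the next, such that $B_r$ is the endomorphism algebra of a silting complex over a hereditary category if and only if $r$ lies in a given semigroup $m\mathbb N+(m+1)\mathbb N$.
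\end{abstract}

\keywords{Silting theory; shod algebras; hereditary categories; t-structures.}
\maketitle

\section*{Introduction}

The tilted algebras of Happel and Ringel \cite{hr}, and the quasi-tilted algebras of Happel, Reiten and Smal{\o} \cite{hrs}, are defined by means of an auxiliary hereditary category. Nevertheless they can be recognized from their own modules. An algebra is \emph{shod} \cite{cl} if no indecomposable module has both projective and injective dimension larger than one. Its global dimension is then at most three. It is quasi-tilted when the global dimension is at most two, and is called \emph{strictly shod} otherwise.

Buan and Zhou \cite{bz} accounted for the strictly shod algebras by using 2-term silting complexes. They call the endomorphism algebra of such a complex \emph{silted} if the complex lives over a hereditary algebra, and \emph{quasi-silted} if it lives over a hereditary category. For connected algebras over an algebraically closed field, they proved that silted means tilted or strictly shod, and that quasi-silted means shod.

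For longer complexes, Angeleri H\"ugel, Lanzilotta, Liu and Trepode \cite{allt} found a necessary condition: the endomorphism algebra of an $n$-term silting complex over a hereditary algebra has a separated $n$-section in its module category. They showed that this is functorially finite for $n=3$, and obtained a partial converse for $n$-sections of hereditary algebras. Dai, Fu and Peng \cite{dfp} proved that endomorphism algebras of silting complexes over hereditary categories are closed under idempotent subalgebras, idempotent quotients and $\tau$-tilting reduction. Liu, Liu and Zhou \cite{llz} characterized the \emph{differential graded} endomorphism algebras. A dg endomorphism algebra determines the ambient derived category. The ordinary endomorphism algebra does not, since the negative self-extensions have been forgotten.

The subject of this paper is the recognition of the ordinary endomorphism algebras. An object $\p$ in the bounded derived category of a hereditary category $\HH$ is \emph{silting} if $\Hom(\p,\p[m])=0$ for $m>0$ and $\thick\p=D^b(\HH)$. It is \emph{$n$-term} if $\Hom(\p,X[m])=0$ for all $X\in\HH$ and $m\notin\{0,\dots,n-1\}$. We put
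\[\HH_i(\p)=\{X\in\HH\mid \Hom(\p,X[m])=0\text{ for all }m\ne i\}.\]

\begin{definition}
An $n$-term silting complex $\p$ is \emph{compatible} if every $X\in\HH$ has a filtration $0=X_{-1}\subseteq X_0\subseteq\dots\subseteq X_{n-1}=X$ with $X_i/X_{i-1}\in\HH_i(\p)$.
\end{definition}

The word is borrowed from the compatible t-structures of Keller and Vossieck \cite{kv}. Every 2-term silting complex is compatible, the filtration being given by its torsion pair.

\begin{definition}
An \emph{$n$-step decomposition} of $\md B$ is a sequence $\A_0,\dots,\A_{n-1}$ of possibly zero subcategories, closed under sums and summands, such that each indecomposable module lies in exactly one of them. It is \emph{functorially finite} if each $\A_{\ge i}=\add\bigcup_{j\ge i}\A_j$ is a functorially finite torsion class. It is \emph{shod} if
\begin{itemize}
\item[(D0)] $\Hom_B(\A_i,\A_j)=0$ unless $j\in\{i,i+1\}$;
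\item[(D1)] $\Ext^1_B(\A_i,\A_j)=0$ unless $j\in\{i-1,i\}$;
\item[(D2)] $\Ext^2_B(\A_i,\A_j)=0$ unless $j=i-1$.
\end{itemize}
\end{definition}

By \cite{cl}, an algebra has a 2-step shod decomposition if and only if it is shod. Our main result is the following.

\begin{theorem}\label{main}
Let $B$ be an artin algebra and let $n\ge2$.
\begin{itemize}
\item[(a)] $B$ is the endomorphism algebra of a compatible $n$-term silting complex over a hereditary artin algebra if and only if $\md B$ has a functorially finite $n$-step shod decomposition.
\item[(b)] Let $B$ be connected. Then $B$ is the endomorphism algebra of a compatible $n$-term silting complex over a hereditary category if and only if $\md B$ has an $n$-step shod decomposition which is functorially finite or satisfies $\Ext^3_B(\A_{i+1},\A_i)=0$ for all $i$.
\end{itemize}
\end{theorem}

The case $n=2$ gives the theorem of Buan and Zhou with no hypothesis on the base.

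\begin{corollary}\label{two}
A connected artin algebra is silted if and only if it is tilted or strictly shod. It is quasi-silted if and only if it is shod.
\end{corollary}

One would like to drop compatibility. An arbitrary silting complex gives a decomposition satisfying (D0), (D1) and
\begin{itemize}
\item[(D2$'$)] $\Ext^2_B(\A_i,\A_j)=0$ unless $j\in\{i-2,i-1\}$.
\end{itemize}
The natural guess is that these conditions, with functorial finiteness, are also sufficient. This fails already for three terms, and the obstruction is arithmetic.

\begin{theorem}\label{semigroup}
Let $k$ be a field and let $m\ge2$. There are connected $k$-algebras $B_0,B_1,\dots$, each with five simple modules, with the following properties.
\begin{itemize}
\item[(a)] If $r\in m\mathbb N+(m+1)\mathbb N$, then $B_r$ is the endomorphism algebra of a 3-term silting complex over a hereditary $k$-algebra.
\item[(b)] Otherwise, $B_r$ is not the endomorphism algebra of any silting complex over any hereditary $k$-category.
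\item[(c)] Each $B_r$ is a retract of $B_{r+1}$, and has a functorially finite 3-step decomposition satisfying (D0), (D1) and (D2$'$).
\end{itemize}
\end{theorem}

We do not describe the endomorphism algebras of all silting complexes. Theorem \ref{semigroup} implies that for $n\geq3$ no list of vanishing conditions on a decomposition describes them; see Corollary \ref{nolist}.

As in \cite{bz}, the hereditary algebra in Theorem \ref{main}(a) is found by passing to a derived equivalent algebra and forgetting its relations. The proof in \cite{bz} shows that this intermediate algebra is monomial and determines its relations. We instead locate the relations by means of composition factors. We forget them by a construction which also works over imperfect fields.

Section \ref{s:back} collects background, and Section \ref{s:comp} derives the necessary conditions. Hereditary covers are constructed in Section \ref{s:cover}, and used in Section \ref{s:shod} to prove Theorem \ref{main}(a). Part (b) and Corollary \ref{two} are proved in Section \ref{s:abel}. The last section contains the algebras of Theorem \ref{semigroup}.

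\section{Background and notation}\label{s:back}

We fix a commutative artinian ring $R$, with duality $D$. Algebras are basic artin $R$-algebras, and modules are finitely generated right modules. A \emph{hereditary category} is an essentially small hereditary abelian $R$-category in which $\Hom$ and $\Ext^1$ have finite length. For subcategories of a triangulated category, $\mathcal X*\mathcal Y$ consists of the middle terms of triangles with first term in $\mathcal X$ and third term in $\mathcal Y$. We write $\Hom^*(X,Y)=\bigoplus_p\Hom(X,Y[p])$.

If $\HH$ is hereditary, each indecomposable $X\in D^b(\HH)$ lies in $\HH[\,|X|\,]$ for a unique integer $|X|$. For indecomposable $X$ and $Y$ we have
\begin{equation}\label{deg}
\Hom(X,Y[p])\ne0\ \Longrightarrow\ |Y|+p-|X|\in\{0,1\}.
\end{equation}

Let $A$ be an algebra of finite global dimension, and let $\p\in D^b(A)$ be silting. Then $\U(\p)=\{X\mid\Hom(\p,X[m])=0\text{ for }m>0\}$ is the aisle of a bounded t-structure. Its heart is $\C(\p)=\{X\mid\Hom(\p,X[m])=0\text{ for }m\neq0\}$, and $\Hom(\p,-)$ is an equivalence $\C(\p)\to\md\End(\p)$; see \cite{hkm,ky}. The category $D^b(A)$ has a Serre functor $\nu$. Since $\Hom(\p,\p[-m])\cong D\Hom(\p,\nu\p[m])$, we have
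\begin{equation}\label{serre}
\nu\,\U(\p)\subseteq\U(\p)\ \Longrightarrow\ \p\text{ is a tilting complex}.
\end{equation}

The next lemma is essentially known; compare \cite{ai,cpp}.

\begin{lemma}\label{approx}
Let $A$ have finite global dimension.
\begin{itemize}
\item[(a)] If $\mathcal X$ and $\mathcal Y$ are covariantly finite in $D^b(A)$, then so is $\mathcal X*\mathcal Y$.
\item[(b)] If $\p$ is silting, then $\U(\p)$ and $\C(\p)$ are covariantly finite. In particular, so are the standard aisle $D^{\le0}$ and $\md A$.
\item[(c)] A bounded t-structure on $D^b(A)$ with covariantly finite heart has aisle $\U(\p)$ for some silting complex $\p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is proved in \cite{chen}. By \cite[Proposition 2.23]{ai}, each object $Z$ lies in a triangle $Z'\to Z\to Z''\to Z'[1]$ with $Z''\in\U(\p)$ and $\Hom(Z',\U(\p))=0$. Then $Z\to Z''$ is a left $\U(\p)$-approximation. Composing it with the truncation of $Z''$ gives a left $\C(\p)$-approximation. This proves (b).

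For (c), let $\U$ be the aisle and $\C$ the heart. Boundedness, applied to $A$ and $DA$, gives $M$ and $N$ with $\U[N+1]\subseteq D^{\le-M}\subseteq\U$. Hence $\U=D^{\le-M}*\C[N]*\dots*\C$ is covariantly finite. Put $X_0=A[M]$. Wakamatsu's lemma \cite[Lemma 2.22]{ai} yields triangles $P_t\to X_t\to X_{t+1}[1]\to P_t[1]$ with $X_{t+1},P_t\in\U$ and $\Hom(P_t,\U[1])=0$. For large $s$ the composite $X_0\to X_s[s]$ is zero. So $\p=\bigoplus_{t<s}P_t$ generates, and it is silting with $\U\subseteq\U(\p)$. If $Z\in\U(\p)$, its truncation $V\in\U^\perp$ satisfies $\Hom^*(\p,V)=0$. Thus $V=0$ and $Z\in\U$.
\end{proof}

These facts apply to every hereditary category $\HH$ with a silting complex $\p=\bigoplus_iP_i[i]$, where $P_i\in\HH$. Indeed, $\Ext^1(P_i,P_i)=0$, and $\Hom^*(P_j,P_i)=0$ for $i<j$. Suppose $T\in\HH$ has no self-extensions and generates $\thick\bigoplus_{i<j}P_i$. If $0\to P_j^s\to T'\to T\to0$ is a universal extension, then $T'\oplus P_j$ has no self-extensions and generates $\thick\bigoplus_{i\le j}P_i$. So $\HH$ contains a tilting object. Its endomorphism algebra $A$ is triangular \cite[Corollary 4.2]{hr}, hence of finite global dimension, and $D^b(\HH)\simeq D^b(A)$ by \cite{ke}.

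We also record a consequence of the Happel--Ringel lemma.

\begin{lemma}\label{pair}
Let $X,Y\in D^b(\HH)$ be indecomposable without self-extensions, and assume $\Hom^*(Y,X)=0$. Then $\Hom(X,Y[p])\ne0$ for at most one $p$.
\end{lemma}

\begin{proof}
We may assume $X,Y\in\HH$. A non-zero map $X\to Y$ is a monomorphism or an epimorphism \cite[Lemma 4.1]{hr}. Accordingly, $\Ext^1(X,Y)$ is a quotient of $\Ext^1(Y,Y)$ or of $\Ext^1(X,X)$.
\end{proof}

\section{Compatible silting complexes}\label{s:comp}

We begin with a way of producing one heart from another. It will be used in both directions of the main theorem.

\begin{lemma}\label{reorder}
Consider a bounded t-structure on a triangulated category $\D$. Let $\A_0,\dots,\A_{n-1}$ be additive subcategories of its heart such that every object of the heart is a direct sum of objects from them. Put $\HH_i=\A_i[-i]$. Assume that $\Hom(\HH_i,\HH_j[p])=0$ when $p<0$, and also when $p=0$ and $i\ge j+2$. Then $\E=\HH_0*\dots*\HH_{n-1}$ is the heart of a bounded t-structure. Moreover, with
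\[\T_t=\HH_0*\dots*\HH_t,\qquad \F_t=\HH_t*\dots*\HH_{n-1},\]
each $(\T_t,\F_{t+1})$ is a torsion pair in $\E$.
\end{lemma}

\begin{proof}
Every object of $\D$ lies in a $*$-product of distinct categories $\A_i[s]=\HH_i[s+i]$. These are ordered by decreasing $s$, and for equal $s$ by decreasing $i$. We reorder the factors by decreasing $s+i$, and for equal $s+i$ by increasing $i$. This requires interchanging adjacent factors $\A_i[s]*\A_j[t]$ with $s>t$ and $s+i<t+j$. For these,
\[\Hom(\A_j[t],\A_i[s+1])=\Hom(\HH_j,\HH_i[p]),\qquad p=s+i+1-t-j\le0,\]
and $p=0$ forces $j-i=s-t+1\ge2$. So this group vanishes, and $\A_i[s]*\A_j[t]\subseteq\A_j[t]*\A_i[s]$.

Hence every object lies in some $\E[a]*\E[a-1]*\dots*\E[b]$. Since $\Hom(\E,\E[p])=0$ for $p<0$, the category $\E$ is a heart by \cite[Lemma 3.2]{br}. The last claim holds since $\Hom(\HH_i,\HH_j)=\Hom(\A_i,\A_j[i-j])=0$ for $i<j$.
\end{proof}

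The decomposition in the following proposition is the one considered in \cite{allt}.

\begin{proposition}\label{nec}
Let $\p\in D^b(\HH)$ be an $n$-term silting complex, and let $B=\End(\p)$. Put $\HH_i=\HH_i(\p)$ and $\A_i=\Hom(\p,\HH_i[i])$.
\begin{itemize}
\item[(a)] The $\A_i$ form an $n$-step decomposition of $\md B$ satisfying (D0), (D1) and (D2$'$).
\item[(b)] $\p$ is compatible if and only if $\Hom(\HH_j,\HH_i)=0$ for $j\ge i+2$. In this case the decomposition is shod.
\item[(c)] If $\HH=\md H$ for an algebra $H$, then the decomposition is functorially finite.
\end{itemize}
\end{proposition}

\begin{proof}
We identify $\md B$ with $\C(\p)$, so that $\A_i=\C(\p)\cap\HH[i]$.

(a) The natural map $\Ext^m_B(X,Y)\to\Hom(X,Y[m])$ is bijective for $m\le1$ and injective for $m=2$. Now use \eqref{deg}.

(b) If the stated groups vanish, then $\HH_0*\dots*\HH_{n-1}$ is a heart by Lemma \ref{reorder}. It is contained in the heart $\HH$, hence equal to it. Also $\Ext^2_B(\A_{i+2},\A_i)$ embeds in $\Hom(\HH_{i+2},\HH_i)=0$, so (D2) holds.

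Conversely, let $\p$ be compatible. Then the $(\T_t,\F_{t+1})$ are torsion pairs in $\HH$. Negative extensions in $\C(\p)$ vanish, so
\begin{equation}\label{far}
\Ext^1_\HH(\T_i,\F_{i+2})=0.
\end{equation}
Let $f\colon X\to Y$ with $X\in\HH_j$, $Y\in\HH_i$ and $j\ge i+2$. Denote its kernel, image and cokernel by $K$, $I$ and $C$. Then $K\in\F_j$ and $C\in\T_i$. By \eqref{far} we have $\Ext^1(C,X)=0$, and so $\Ext^1(C,I)=0$ as $\HH$ is hereditary. Thus $I$ is a summand of $Y$ and lies in $\HH_i$. But $\Hom(\p,X[i])=0=\Hom(\p,K[i+1])$, so $\Hom(\p,I[i])=0$. Hence $I=0$.

(c) We have $\A_{\ge i}=\C(\p)\cap D^{\le-i}$. For $X\in\C(\p)$, Lemma \ref{approx}(b) gives a left $D^{\le-i}$-approximation $X\to Y$ and a left $\C(\p)$-approximation $Y\to Z$. The second map has zero components in the summands of $Z$ outside $\A_{\ge i}$. Deleting these summands gives a left $\A_{\ge i}$-approximation of $X$. Torsion classes are always contravariantly finite.
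\end{proof}

\section{Hereditary covers}\label{s:cover}

Let $\Lambda$ be an algebra with primitive idempotents $e_1,\dots,e_s$ and simple modules $S_1,\dots,S_s$. Write $\Lambda_{ab}=e_a\Lambda e_b$. We call $\Lambda$ \emph{triangular} if, for a suitable numbering, $\Lambda_{ab}=0$ for $a>b$ and each $K_a=\Lambda_{aa}$ is a division ring.

Triangular algebras are factors of hereditary algebras \cite{jn}. We need control of the kernel. For bound quiver algebras this is provided by Bongartz's description of minimal relations in terms of $\Ext^2$ \cite{bo}. Over an imperfect field the radical need not split, and we argue differently.

\begin{proposition}\label{cover}
Let $\Lambda$ be triangular. Let $\Phi$ be a set of pairs such that $\Ext^p_\Lambda(S_a,S_b)=0$ for all $p\ge2$ and $(a,b)\notin\Phi$. Then $\Lambda\cong H/J$ for a triangular hereditary algebra $H$ with the same idempotents and simple modules. Moreover, $J$ is generated by the $e_aJe_b$ with $(a,b)\in\Phi$.
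\end{proposition}

\begin{proof}
We may assume that $\Lambda$ is connected. Its centre $k$ is local and embeds in $\prod K_a$, so it is a field. All bimodules will be finite dimensional and central over $k$. The algebras $K_a^{\mathrm{op}}\otimes_kK_b$ are Frobenius, so a $K_a$-$K_b$-bimodule is projective if and only if it is injective.

For $a<b$ and $p\ge1$ put
\[C^{ab}_p(\Lambda)=\bigoplus_{a=c_0<\dots<c_p=b}\Lambda_{c_0c_1}\otimes_{K_{c_1}}\dots\otimes_{K_{c_{p-1}}}\Lambda_{c_{p-1}c_p}.\]
With the bar differential this is a complex of bimodules. Its $p$-th homology is $\Tor_p^\Lambda(K_a,K_b)$, which is dual to $\Ext^p_\Lambda(S_a,S_b)$.

We put $H_{aa}=K_a$. By induction on $b-a$, we construct bimodules $H_{ab}$, associative multiplications, and multiplicative surjections $H_{ab}\to\Lambda_{ab}$ with kernels $J_{ab}$, such that:
\begin{itemize}
\item[(i)] $C^{ab}_\bullet(H)$ is exact in degree $2$;
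\item[(ii)] $J_{ab}$ is a projective bimodule;
\item[(iii)] $J_{ab}=\sum_{a<c<b}(J_{ac}H_{cb}+H_{ac}J_{cb})$ if $(a,b)\notin\Phi$.
\end{itemize}
By (i) the algebra $H=\bigoplus H_{ab}$ will be hereditary, and (iii) gives the claim about $J$.

Fix $a<b$. The terms $C_p=C^{ab}_p(H)$ with $p\geq2$, and the differentials between them, are already defined. Let $Y$ be the cokernel of $C_3\to C_2$. An associative multiplication with values in $H_{ab}$ is the same as a bimodule map $Y\to H_{ab}$, and (i) says that this map is injective. The provisional choice $H_{ab}=Y$ gives a hereditary algebra on the vertices $a,\dots,b$. Therefore $C_{\ge2}$ is a resolution of $Y$.

Define $C'_p$ and $Y'$ in the same way from $\Lambda$. We have a surjection $q\colon Y\to Y'$ and the multiplication map $\mu\colon Y'\to\Lambda_{ab}$.

Suppose $(a,b)\in\Phi$. Choose an embedding $\iota\colon Y\to I$ in an injective bimodule. Put $H_{ab}=\Lambda_{ab}\oplus I$, with multiplication $(\mu q,\iota)$ and the projection to $\Lambda_{ab}$. Then (i) and (ii) hold.

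Suppose $(a,b)\notin\Phi$. By hypothesis $\mu$ is injective and $C'_{\ge2}$ resolves $Y'$. So the kernels $L_p$ of the surjections $C_p\to C'_p$ form a finite resolution of $L=\ker q$. Each $L_p$ is filtered by tensor products in which one factor is an earlier $J_{cd}$. These are projective bimodules. Indeed, for bimodules $X$ and $X'$,
\[X\otimes_{K_c}(K_c\otimes_kK_d)\otimes_{K_d}X'\cong X\otimes_kX'\]
is free over $K_a^{\mathrm{op}}\otimes_kK_b$. Thus $L$ has finite projective dimension over a self-injective algebra, and so it is projective and injective.

Choose a retraction $\rho\colon Y\to L$. Put $H_{ab}=\Lambda_{ab}\oplus L$, with multiplication $(\mu q,\rho)$ and the projection to $\Lambda_{ab}$. The multiplication map is injective and $J_{ab}=L$, so (i) and (ii) hold. Finally (iii) holds because $L_2\to L$ is surjective.
\end{proof}

\section{Shod decompositions and silting complexes}\label{s:shod}

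Proposition \ref{nec} gives one implication of Theorem \ref{main}(a). The other is contained in the following statement.

\begin{proposition}\label{key}
Every functorially finite $n$-step shod decomposition arises, as in Proposition \ref{nec}, from a compatible $n$-term silting complex over a hereditary algebra.
\end{proposition}

We prepare the proof with four lemmas. Fix an $n$-step shod decomposition of $\md B$, and put $\HH_i=\A_i[-i]\subseteq D^b(B)$. The first lemma does not use functorial finiteness.

\begin{lemma}\label{ext}
If $m\ge1$ and $\Ext^m_B(\A_i,\A_j)\ne0$, then $i-j\in\{\lfloor m/2\rfloor,\lceil m/2\rceil\}$. In particular $\gld B\le2n-1$. Moreover, $\Hom(\HH_i,\HH_j[p])=0$ in each of the following cases:
\begin{itemize}
\item[(a)] $p<0$;
\item[(b)] $p=0$ and $i\ge j+2$;
\item[(c)] $p\ge2$ and $i\le j$;
\item[(d)] $p\ge2$, provided that $\Ext^3_B(\A_{t+1},\A_t)=0$ for all $t$.
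\end{itemize}
\end{lemma}

\begin{proof}
Each class in $\Ext^m$ is a sum of Yoneda products of $m$ classes in $\Ext^1$ between indecomposable modules. Consider a non-zero product. By (D1), each factor lowers the index by $0$ or $1$. By (D2), two consecutive factors lower it by exactly $1$. So the drops alternate between $0$ and $1$, which gives the first claim.

We have $\Hom(\HH_i,\HH_j[p])=\Ext^m_B(\A_i,\A_j)$ with $m=p+i-j$. If $m=0$, then (D0) leaves only the cases $p=0$, $j=i$ and $p=1$, $j=i+1$. If $m\ge1$, then $p$ counts the drops equal to $0$, and $i-j$ counts those equal to $1$. This gives (a)--(c). If $p\ge2$, there are consecutive drops $0,1,0$, and (d) follows.
\end{proof}

By Lemma \ref{reorder}, we obtain a heart $\E=\HH_0*\dots*\HH_{n-1}$ in $D^b(B)$, with torsion pairs $(\T_t,\F_{t+1})$. For the rest of this section the decomposition is functorially finite.

\begin{lemma}\label{tilt}
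There are an algebra $\Lambda$ and a triangle equivalence $D^b(B)\simeq D^b(\Lambda)$ taking $\E$ to $\md\Lambda$.
\end{lemma}

\begin{proof}
A left $\A_{\ge i}$-approximation, followed by the projection onto its summand in $\A_i$, is a left $\A_i$-approximation. So by Lemma \ref{approx}(a,b), the categories $\HH_i$ and $\E$ are covariantly finite in $D^b(B)$. By Lemma \ref{approx}(c), we have $\E=\C(\mathbf T)$ for a silting complex $\mathbf T$. The aisle $\U(\mathbf T)$ is the extension closure of the $\HH_i[s]$ with $s\ge0$.

Let $X\in\A_i$. Suppose that the projective cover of a simple module $S\in\A_j$ occurs in degree $-m$ of the minimal projective resolution of $X$. Then $\Ext^m_B(X,S)\ne0$, so $j\ge i-m$. The injective envelope $I$ of $S$ lies in $\A_{\ge j}$, and hence $I[m-i]\in\U(\mathbf T)$. Now $\nu X[-i]$ is an iterated extension of such objects. So $\nu\,\U(\mathbf T)\subseteq\U(\mathbf T)$, and $\mathbf T$ is tilting by \eqref{serre}. Put $\Lambda=\End(\mathbf T)$ and apply Rickard's theorem \cite{ri}.
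\end{proof}

We identify $\E$ with $\md\Lambda$. Every simple $\Lambda$-module $S_a$ lies in some $\HH_i$. Let $l(a)$ be the least, and $u(a)$ the greatest, integer $i$ such that $S_a$ is a composition factor of a module in $\HH_i$.

\begin{lemma}\label{lu}
\begin{itemize}
\item[(a)] If $l(a)\le u(b)$, then $\Ext^p_\Lambda(S_a,S_b)=0$ for all $p\ge2$.
\item[(b)] If $S_a$ is a composition factor of $e_b\Lambda$, then $l(a)\le u(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $t=l(a)$. As $\T_t$ is closed under quotients, $S_a$ is the kernel of an epimorphism between modules in $\T_t$. Dually, $S_b$ is the cokernel of a monomorphism between modules in $\F_t$. By Lemma \ref{ext}(c), we have $\Ext^q_\Lambda(\T_t,\F_t)=0$ for all $q\ge2$. The claim follows from the long exact sequences.

(b) Filter $e_b\Lambda$ with subquotients in $\HH_0,\dots,\HH_{n-1}$. The last non-zero subquotient has top $S_b$, so its index is at most $u(b)$. Hence $e_b\Lambda\in\T_{u(b)}$.
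\end{proof}

\begin{lemma}\label{triang}
The algebra $\Lambda$ is triangular.
\end{lemma}

\begin{proof}
Call $v_0,\dots,v_s$ a path if $\Ext^1_\Lambda(S_{v_t},S_{v_{t+1}})\ne0$ for all $t<s$. We must exclude oriented cycles. We first show:
\begin{itemize}
\item[($*$)] if a path satisfies $l(v_p)\le u(v_q)$ for all $p<q$, then $e_{v_0}\Lambda$ has a quotient with composition factors $S_{v_0},\dots,S_{v_s}$.
\end{itemize}
Suppose that $M_t$ is a quotient with factors $S_{v_0},\dots,S_{v_t}$ which contains $S_{v_t}$. By Lemma \ref{lu}(a), we have $\Ext^2(M_t/S_{v_t},S_{v_{t+1}})=0$. So $\Ext^1(M_t,S_{v_{t+1}})$ maps onto $\Ext^1(S_{v_t},S_{v_{t+1}})\ne0$. A non-split extension of $M_t$ by $S_{v_{t+1}}$ again has simple top, and ($*$) follows by induction.

Next, every path satisfies $l(v_s)\le u(v_0)$. Otherwise take a shortest counterexample. For $p<s$ and $q>0$, minimality gives
\[l(v_p)\le u(v_0)<l(v_s)\le u(v_q).\]
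By ($*$), $S_{v_s}$ is a composition factor of $e_{v_0}\Lambda$. This contradicts Lemma \ref{lu}(b).

Consequently $l(a)\le u(b)$ for any two vertices $a,b$ on an oriented cycle. Running repeatedly around the cycle, ($*$) gives arbitrarily long quotients of one indecomposable projective module. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemmas \ref{lu}(a) and \ref{triang}, we may apply Proposition \ref{cover} with $\Phi=\{(a,b)\mid l(a)>u(b)\}$. This gives $\Lambda=H/J$ with $H$ hereditary. We claim that
\begin{equation}\label{same}
\Ext^1_\Lambda(X,Y)=\Ext^1_H(X,Y)\qquad\text{for }X\in\HH_i,\ Y\in\HH_j,\ i\le j.
\end{equation}
Let $0\to Y\to M\to X\to0$ be exact in $\md H$, and let $x\in e_aJe_b$ with $(a,b)\in\Phi$. Since $x$ annihilates $X$ and $Y$, its action on $M$ factors through a map $Xe_a\to Ye_b$. If both of these groups were non-zero, we would have $l(a)\le i\le j\le u(b)$. So $Mx=0$. Such elements generate $J$, so $M$ is a $\Lambda$-module, and \eqref{same} follows.

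Let $F\colon D^b(B)\simeq D^b(\Lambda)\to D^b(H)$ be given by restriction of scalars. We show that
\begin{equation}\label{ff}
\Hom(X,Y[m])\xrightarrow{\ \sim\ }\Hom(FX,FY[m])\qquad\text{for }X,Y\in\md B,\ m\le1.
\end{equation}
For $X\in\A_i$ and $Y\in\A_j$, this is the map
\[\Ext^p_\Lambda(X[-i],Y[-j])\to\Ext^p_H(X[-i],Y[-j]),\qquad p=m+j-i.\]
It is bijective for $p\le0$. If $p\geq1$, then $i\le j$. So the case $p=1$ is \eqref{same}. For $p\ge2$ both sides vanish, by Lemma \ref{ext}(c) and because $H$ is hereditary.

Let $\C$ be the essential image of $\md B$ under $F$. By \eqref{ff}, it is equivalent to $\md B$, has no negative extensions, and is closed under extensions. The cone of a morphism in $\C$ lies in $\C[1]*\C$. Every simple $H$-module lies in some $F\HH_i\subseteq\C[-i]$, so $\C$ generates $D^b(H)$. By \cite[1.3.13--1.3.14]{bbd}, $\C$ is the heart of a bounded t-structure on $D^b(H)$.

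The functor $F$ has a left adjoint $G$, induced by $-\otimes^{\mathbf L}_H\Lambda$. If $GZ\to Y$ is a left $\md B$-approximation, then the adjoint map $Z\to FY$ is a left $\C$-approximation. So Lemma \ref{approx}(c) gives a basic silting complex $\p$ with $\C=\C(\p)$. Then $\md\End(\p)\simeq\md B$, and hence $\End(\p)\cong B$.

Since $F\A_i\subseteq(\md H)[i]$, we have $\HH_i(\p)=F\HH_i$. Every simple $H$-module lies in one of these categories, so $\p$ is $n$-term. It is compatible by Lemma \ref{ext}(b) and Proposition \ref{nec}(b).
\end{proof}

This completes the proof of Theorem \ref{main}(a).

\section{Hereditary abelian categories}\label{s:abel}

The following dichotomy is known for categories with a tilting object \cite{ha,hrs}. We include a proof valid over $R$.

\begin{lemma}\label{dich}
Let $\HH$ be a connected hereditary category with a silting complex. Then either $\HH\simeq\md H$ for a hereditary algebra $H$, or $\tau=\nu[-1]$ restricts to an autoequivalence of $\HH$.
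\end{lemma}

\begin{proof}
Let $X\in\HH$ be indecomposable. By \eqref{deg} and Serre duality, $\nu X$ lies in $\HH$ if $X$ is projective, and in $\HH[1]$ otherwise. Also $\nu$ takes the projective objects onto the injective ones. If there are no non-zero projectives, then $\tau\HH\subseteq\HH$. Equality holds since both are hearts.

Suppose that there are non-zero projectives. Non-zero maps between indecomposable projectives are monomorphisms. So the Euler form is triangular on them, and their classes are independent in $K_0(\HH)$, which has finite rank. Let $Q$ be their direct sum. All subobjects of $Q$ lie in $\add Q$. Hence the exact functor $\Hom(Q,-)$ is non-zero on each non-zero subquotient of $Q$, and $Q$ has finite length.

Put $\W=\{W\in\HH\mid\Hom(Q,W)=0\}$, so that $\Hom^*(\W,\nu Q)=0$. A composition factor $S$ of $Q$ embeds in some $I\in\add\nu Q$. The quotient $I/S$ is injective, so it also lies in $\add\nu Q$. Hence $\Hom^*(\W,S)=0$, and so $\Hom^*(\W,Q)=0=\Hom^*(Q,\W)$. The trace of $Q$ in any object has a resolution by $\add Q$, and the quotient by it lies in $\W$. Thus $\HH=\Fac Q\times\W$. By connectedness, $Q$ is a projective generator.
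\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Suppose that $\md B$ has a shod decomposition as stated. The functorially finite case is part (a). In the other case, Lemma \ref{ext}(d) shows that $\Hom(\E,\E[p])=0$ for $p\ge2$. So $\E$ is a hereditary category, and its inclusion extends to an equivalence $D^b(\E)\simeq D^b(B)$; see \cite{bbd,hu}. The object $B$ is silting, with $\HH_i(B)=\A_i[-i]$. It is $n$-term and compatible by the definition of $\E$.

Conversely, let $B=\End(\p)$ for a compatible $n$-term silting complex $\p\in D^b(\HH)$. Then $\HH$ is connected, and Proposition \ref{nec} gives a shod decomposition. It is functorially finite if $\HH\simeq\md H$. By Lemma \ref{dich}, we may therefore assume that $\tau$ is an autoequivalence of $\HH$.

Let $X\in\T_i$, and let $Y\in\F_{i+2}$ be a quotient of $\tau X$. Then $\tau^{-1}Y$ is a quotient of $X$, so it lies in $\T_i$. By \eqref{far}, we get $D\End(Y)\cong\Ext^1(\tau^{-1}Y,Y)=0$. Hence $\tau\T_i\subseteq\T_{i+1}$, and
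\[\nu(\HH_i(\p)[i])\subseteq\T_{i+1}[i+1]\subseteq\U(\p).\]
By \eqref{serre}, $\p$ is tilting. Therefore $\Ext^3_B(\A_{i+1},\A_i)\cong\Ext^2_\HH(\HH_{i+1}(\p),\HH_i(\p))=0$.
\end{proof}

For a shod artin algebra, let $\mathcal R$ consist of the indecomposable modules all of whose successors have injective dimension at most one. We use two known facts. First, $\A_1=\add\mathcal R$ defines a 2-step shod decomposition \cite{cl}. Second, $\add\mathcal R$ is covariantly finite if the algebra is connected and strictly shod. This is a special case of \cite[(4.4)]{act}, which states that laura artin algebras that are not quasi-tilted are left and right supported.

\begin{proof}[Proof of Corollary \ref{two}]
By Proposition \ref{nec}(b), all 2-term silting complexes are compatible. By the facts just quoted, a connected shod algebra has a 2-step shod decomposition which is functorially finite or has $\Ext^3=0$. So Theorem \ref{main} shows that shod is equivalent to quasi-silted, and that strictly shod algebras are silted. Tilted algebras are silted by definition.

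It remains to consider a silted algebra $B$ with $\gld B\le2$. By Lemma \ref{ext}(d), the algebra $\Lambda$ of Lemma \ref{tilt} is hereditary. So $B$ is the endomorphism algebra of a 2-term tilting complex $P_0\oplus P_1[1]$ over $\Lambda$. Here $P_1$ is projective and $\Hom(P_0,P_1)=0$.

Consider the torsion pair $(\T,\Sub P_1)$ in $\md\Lambda$, where $\Sub P_1$ consists of the submodules of sums of copies of $P_1$. These modules are projective. So the tilted heart $(\Sub P_1)[1]*\T$ is hereditary, and the torsion pair is functorially finite \cite{sm}. By Lemma \ref{approx}, this heart is the module category of a hereditary algebra. It contains $P_0\oplus P_1[1]$ as a tilting module, so $B$ is tilted.
\end{proof}

\section{Examples}\label{s:ex}

In this section $R=k$ is a field. We first illustrate Theorem \ref{main}. Let $B$ be the path algebra of the linearly oriented quiver $A_{2n}$ modulo the square of the radical. Number its simple modules so that $\Ext^1(S_{j+1},S_j)\ne0$. The remaining indecomposable modules are the projective-injective modules $U_j$, with socle $S_j$ and top $S_{j+1}$. Placing $S_j$ and $U_j$ in $\A_{\lfloor(j-1)/2\rfloor}$ gives a functorially finite $n$-step shod decomposition. Since $\gld B=2n-1$, there is no shorter one. The case $n=2$ is the example in \cite{bz}.

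We turn to Theorem \ref{semigroup}. The obstruction comes from the following lemma.

\begin{lemma}\label{obst}
Let $\D'$ be a thick subcategory of $D^b(\HH)$, with $\HH$ hereditary. Let $E$ satisfy $\Hom^*(E,E)=k$ and $\Hom^*(E,\D')=0$. Let $N\to E$, with $N\in\D'$, induce isomorphisms $\Hom^*(W,N)\cong\Hom^*(W,E)$ for all $W\in\D'$. Suppose $N=X\oplus N'$ with $X$ indecomposable. Suppose also that some indecomposable $Y\in\D'$ satisfies $\Hom(X,Y[1])\ne0\ne\Hom(Y,X[1])$. Then $\dim\End(N')\le1$.
\end{lemma}

\begin{proof}
By \eqref{deg} we have $|X|=|Y|$, and we may assume that this is $0$. Let $V$ and $V'$ be the cones of $X\to E$ and $N'\to E$. Then $\Hom^*(E,V)=k=\Hom^*(E,V')$. For $W\in\D'$ we have
\begin{gather*}
\Hom^*(W,V)\cong\Hom^*(W,N'),\qquad\Hom^*(W,V')\cong\Hom^*(W,X),\\
\Hom(V,W[p])\cong\Hom(X,W[p-1]).
\end{gather*}

The object $V$ is indecomposable. Indeed, if $V=V_1\oplus V_2$, we may assume $\Hom^*(E,V_2)=0$. Then $V_2\to V\to X[1]$ is a split monomorphism, so $V_2\in\D'$. Its composite with $X[1]\to E[1]$ is zero. But $\Hom(V_2,X[1])\to\Hom(V_2,E[1])$ is injective, so $V_2=0$. In the same way $V'$ is indecomposable.

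The groups $\Hom(V,X[1])$ and $\Hom(V,Y[2])$ are non-zero, so $|V|=1$ by \eqref{deg}. The groups $\Hom(X,V')$ and $\Hom(Y,V'[1])$ are non-zero, so $|V'|=0$. Hence $\Hom(V',V[1])=0$. It follows that $k=\Hom(E,V)\to\Hom(N',V)\cong\End(N')$ is surjective.
\end{proof}

Let $A$ be the path algebra of the quiver with vertices $0,1,2,3$ and arrows
\[1\to0,\qquad1\to2,\qquad1\to3,\qquad2\rightrightarrows3.\]
Denote its indecomposable projective modules by $P(i)$, and its Euler form by $\chi$. Modules supported on $\{2,3\}$ will be called Kronecker modules. For $j\ge0$, let $X_j$ be the indecomposable Kronecker module with dimension $j$ at vertex $2$ and $j+1$ at vertex $3$. Thus $X_0=P(3)$, $X_1=P(2)$ and $\chi(X_i,X_j)=j-i+1$. At most one of $\Hom(X_i,X_j)$ and $\Ext^1(X_i,X_j)$ is non-zero.

Fix $m\ge2$, put $b=2m+1$, and define
\[Z=X_{m+1},\qquad W_0=P(0),\qquad W_1=P(1)/P(0),\qquad W_2=X_{m+2}.\]
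Then $\Hom^*(W_i,Z)=0$ for all $i$. For a Kronecker module $X$ we have $\Hom^*(X,W_1)\cong\Hom^*(X,X_0\oplus X_1)$. It follows that the $W_i$ are pairwise $\Hom$-orthogonal bricks, and that the only extensions among them are $\Ext^1(W_1,W_0)=k$ and $\Ext^1(W_2,W_1)=k^b$. So their extension closure is equivalent to $\md C$, where $C$ is the path algebra with $b$ arrows $2\to1$ and one arrow $1\to0$.

Let $T=T_0\oplus T_1\oplus T_2$ correspond to the tilting module $\tau_C^{-1}C$. The multiplicities $(x_0,x_1,x_2)$ of $W_0,W_1,W_2$ in the three summands are
\[(0,1,0),\qquad(b^2-1,\,b^2,\,b),\qquad(b^3-2b,\,b^3-b,\,b^2-1).\]
In each case $\chi(Z,T_a)=2x_2-(b-2)x_1<0$. By Lemma \ref{pair}, we get $\Hom(Z,T_a)=0$ and $\Ext^1(Z,T_a)\ne0$. Since $Z$ and the $W_i$ generate $D^b(A)$, the complex
\[\p'=Z\oplus T_0[1]\oplus T_1[1]\oplus T_2[1]\]
is tilting. In the displayed order, each summand has a non-zero map to every later one, and none to an earlier one. Put $B'=\End(\p')$ and identify $\md B'$ with $\C(\p')$. Then $Z$ is a simple projective $B'$-module.

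\begin{lemma}\label{mods}
The objects $M_0=P(0)[2]$ and $M_1=X_m[2]$ are $B'$-modules, and $\Hom(T_a[1],M_0)\ne0$ for all $a$. For $j=0,1$ there is a triangle
\[Z^{m-j}[1]\to X_j[2]\to M_1^{m+1-j}\to Z^{m-j}[2].\]
\end{lemma}

\begin{proof}
We have $\Hom^*(Z,P(0))=0=\Hom^*(Z,X_m)$. As $W_0$ is simple projective over $C$, we get $\Hom(T,W_0)=0$. Also $\Ext^1(T_a,W_0)\cong D\Hom(W_0,\tau_CT_a)\ne0$. This proves the claims on $M_0$.

The sequence $0\to X_m\to Z^2\to W_2\to0$ gives $\Hom(T,X_m[p+1])\cong\Hom(T,W_2[p])$. This vanishes for $p\ne0$, since $W_2$ is injective over $C$. So $M_1\in\C(\p')$. The triangle comes from the standard exact sequence $0\to X_j\to X_m^{m+1-j}\to X_{m+1}^{m-j}\to0$ of preprojective Kronecker modules.
\end{proof}

Let $B_r$ be the one-point extension of $B'$ by the module $M=M_0^2\oplus M_1^r$.

\begin{proof}[Proof of Theorem \ref{semigroup}]
(a) Let $r=\alpha(m+1)+\beta m$. The one-point extension $H$ of $A$ by the projective module $L=P(0)^2\oplus X_0^\alpha\oplus X_1^\beta$ is hereditary. Let $E$ be its new projective module. Then $\Hom^*(E,\p')=0$ and $\Hom^*(\p',E)\cong\Hom^*(\p',L)$. By Lemma \ref{mods}, the module $\Hom(\p',L[2+p])$ is zero for $p>0$ and is $M$ for $p=0$. So $\p'\oplus E[2]$ is a 3-term silting complex with endomorphism algebra $B_r$.

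(b) Let $\p\in D^b(\HH)$ be silting with $\End(\p)\cong B_r$. We show that $r\in m\mathbb N+(m+1)\mathbb N$. List the indecomposable summands of $\p$ as $Z',T_0',T_1',T_2',E$, where $E$ belongs to the extension vertex. All have endomorphism ring $k$. There are no non-zero maps backwards in this list. There are non-zero maps forwards between any two terms, except from $Z'$ to $E$.

Thus the degrees $|\cdot|$ increase weakly along the list. Together with the silting condition, this shows that $\Hom^*$ vanishes backwards, and that the list is an exceptional sequence. By Lemma \ref{pair}, $\Hom^*$ is concentrated in degree $0$ for every pair, except possibly $(Z',E)$.

Therefore $Z'\oplus T_0'\oplus T_1'\oplus T_2'$ is a tilting object, with endomorphism algebra $B'$, in the thick subcategory $\D'$ which it generates. By \cite{ke} we may identify $\D'$ with $D^b(A)$, and this object with $\p'$. As $\D'$ is generated by an exceptional sequence, its inclusion has a right adjoint. So there is a map $N\to E$ as in Lemma \ref{obst}.

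As a complex over $B'$, the object $N$ has cohomology $M$ in degree $0$ and none in positive degrees. Its cohomology in negative degrees lies in $\add Z$. So $N$ is an extension of $M$ by an object of $\thick Z$. The subcategory $\thick P(0)$ is orthogonal, in both directions, to $\thick(X_0\oplus X_1)$. The first contains $M_0$, and the second contains $M_1$ and $Z$. Hence
\[N\cong M_0^2\oplus N_K,\qquad\Hom(\p',N_K)\cong M_1^r,\]
where $N_K$ is a sum of shifts of Kronecker modules.

Let $X[s]$ be a summand of $N_K$, where $X$ is an indecomposable Kronecker module with dimensions $y_2$ and $y_3$. Let $Y$ be the indecomposable $A$-module of dimension two supported on the arrow $1\to3$. Then
\[\chi(Y,X)=-y_2,\qquad\chi(X,Y)=y_3-2y_2.\]
Since $|y_2-y_3|\le1$, both numbers are negative unless $X$ is $X_0$ or $X_1$. The complement of $X[s]$ in $N$ contains $M_0^2$. So Lemma \ref{obst}, applied with $Y[s]$, shows that $X$ is $X_0$ or $X_1$.

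By Lemma \ref{mods}, the space $\Hom^*(T[1],X_j[s])$ is non-zero and concentrated in degree $2-s$. Since $\Hom^*(T[1],N)$ is concentrated in degree $0$, we have $s=2$. Thus $N_K\cong X_0^\alpha[2]\oplus X_1^\beta[2]$ for some $\alpha,\beta\ge0$. Lemma \ref{mods} now gives $r=\alpha(m+1)+\beta m$.

(c) For $r\le r'$, the split inclusion $M_1^r\to M_1^{r'}$ gives algebra maps $B_r\to B_{r'}\to B_r$ whose composite is the identity. So $\md B_r$ is a full subcategory of $\md B_{r'}$, and the embedding has an exact left inverse. In particular it is injective on all $\Ext$-groups. A functorially finite torsion class is one of the form $\Fac G$ \cite{sm}, and it restricts to $\Fac(G\otimes_{B_{r'}}B_r)$.

Therefore a decomposition of $\md B_{r'}$ restricts to one of $\md B_r$. All vanishing conditions are preserved, and so is functorial finiteness. Now choose $r'\ge r$ divisible by $m$, and use (a) and Proposition \ref{nec}.
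\end{proof}

\begin{corollary}\label{nolist}
Let $n\ge3$, and let $V$ be any set of triples $(p,i,j)$. Consider the class of $k$-algebras having an $n$-step decomposition with $\Ext^p(\A_i,\A_j)=0$ for all $(p,i,j)\in V$. It is not the class of endomorphism algebras of $n$-term silting complexes over hereditary algebras, nor that over hereditary categories. The same holds if the decomposition is required to be functorially finite.
\end{corollary}

\begin{proof}
The argument for (c) above shows that such a class contains $B_1$ whenever it contains $B_m$. By Theorem \ref{semigroup}, both classes of endomorphism algebras contain $B_m$, and neither contains $B_1$.
\end{proof}

\end{document}
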